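# A Two-Parameter Deformation of the Dubrovnik Skein Algebra of the Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the presentation of the Dubrovnik skein algebra of the torus $\mathcal D(T^2)$ to a two-parameter family. An algebra $\mathcal B$ over $\mathbb Z[e_1,e_2]$ is given by explicit $SL_2(\mathbb Z)$-invariant relations and is shown to have a Poincaré–Birkhoff–Witt basis. At the parameters of an elliptic curve over a finite field, $\mathcal B$ is the spherical subalgebra of the 1-periodic derived Hall algebra of the curve. At $e_1=e_2=s^2+1+s^{-2}$ it is $\mathcal D(T^2)$, over any commutative $\mathbb Q$-algebra in which $s$, $v$ and $s-s^{-1}$ are invertible. This provides the deformation and the Hall algebra interpretation asked for by Morton, Pokorny and Samuelson. It also extends their presentation from $\mathbb Q(s,v)$ to roots of unity.

# 1. Introduction

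## 1.1 Skein Algebras of the Torus and Hall Algebras

Skein algebras of the torus tend to be special members of families from representation theory. The Kauffman bracket skein algebra was computed by Frohman and Gelca [FG], and it is the $t=q$ specialization of the spherical double affine Hecke algebra of $\mathfrak{sl}_2$. The HOMFLYPT skein algebra was computed by Morton and Samuelson [MS], and it is the $t=q$ specialization of the elliptic Hall algebra of Burban and Schiffmann [BS].

The Dubrovnik skein algebra was computed by Morton, Pokorny and Samuelson [MPS], and its presentation is the main theorem of Pokorny's thesis [Pok]. In this case no family was available. The authors of [MPS, §1] ask whether their algebra has a $t$-deformation and whether it has an interpretation in terms of Hall algebras. They point out an obstacle: the algebra is graded by $(\mathbb Z/2)^2$ rather than $\mathbb Z^2$. Their presentation is also restricted to the base field $\mathbb Q(s,v)$, which rules out roots of unity, as discussed in [Pok, §3.1].

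The obstacle disappears for 1-periodic complexes, whose classes are only defined modulo 2. Hall algebras of odd periodic categories were introduced by Xu and Chen [XC]. Lu, Ruan and Wang [LRW] realized the $q$-Onsager algebra using 1-periodic complexes on $\mathbb P^1$, and Lu and Ruan [LR] proposed elliptic curves as a case for future study. Haiden [Hai, §1.4] suggested that his comparison between Legendrian skein algebras and Hall algebras should have periodic versions. To our knowledge, neither the 1-periodic Hall algebra of an elliptic curve nor a deformation of $\mathcal D(T^2)$ has been described before.

## 1.2 Outline

Section 2 recalls the two algebras being compared and constructs an action of $SL_2(\mathbb Z)$ on the Hall algebra.

Section 3 defines $\mathcal B$ and proves the main result, Theorem 3.3: $\mathcal B$ is free over $\mathbb Z[e_1,e_2]$, and it specializes both to the spherical Hall algebras and to the skein algebra. The presentation of [MPS, Pok] is the case $R=\mathbb Q(s,v)$ of Corollary 3.4. We use that case as an input when we identify the skein specialization in Section 3.5. The basis theorem and the Hall algebra identification do not depend on it.

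Section 4 gives two consequences. One concerns central elements at roots of unity. The other shows that the new members of the family are not isomorphic to the generic skein algebra. The questions in [MPS] about Hilbert schemes, double affine Hecke algebras and categorification are not addressed here.

# 2. Skein Algebras and Hall Algebras

For $0\ne x\in\mathbb Z^2$, let $d(x)$ be the gcd of its entries. A **frame** is a pair $(u,w)$ of vectors with $\det(u,w)=1$. All our generators are indexed by nonzero vectors up to sign, and we represent these by vectors $(r,k)$ with $r>0$ or $r=0<k$.

A **monomial** is a finite, possibly empty, sequence $m=(x_1,\dots,x_l)$ of such vectors. It is **ordered** if the slopes $k/r\in\mathbb Q\cup\{\infty\}$ weakly increase and, within each slope, the $d(x_i)$ weakly increase. Given elements $W_x$ of an algebra, we write $W_m=W_{x_1}\cdots W_{x_l}$.

## 2.1 The Dubrovnik Skein Algebra

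Call a commutative $\mathbb Q$-algebra $R$ **admissible** if it comes with units $s,v$ such that $z:=s-s^{-1}$ is a unit. Put $[n]=(s^n-s^{-n})/z$.

The algebra $\mathcal D_R(T^2)$ is spanned by framed unoriented links in $T^2\times[0,1]$, multiplied by stacking, modulo the following local relations. First, $\sigma-\sigma^{-1}=z(1-c)$, where $\sigma$ is a crossing and $c$ is the cap-cup. Second, a curl equals $v^{\pm1}$. Third, an unknot equals $\delta=1-(v-v^{-1})/z$. This construction commutes with base change.

Over $\mathbb Q(s,v)$, let $\tilde h_n$ be the annular closure of the symmetrizer in $BMW_n$, and define $\widetilde P_k$ by
$$\sum_{k\ge1}\widetilde P_k\,t^k/k=\ln\Big(1+\sum_{n\ge1}\tilde h_nt^n\Big).$$
Let $\widetilde P_x=\widetilde P_{-x}$ be $\widetilde P_{d(x)}$ placed along the simple closed curve of class $x/d(x)$.

**Theorem 2.1** ([MPS], [Pok, Theorem 3.2.1])**.** *The algebra $\mathcal D_{\mathbb Q(s,v)}(T^2)$ is the enveloping algebra of the Lie algebra with basis $\widetilde P_x$, for $x\neq0$ up to sign, and bracket*
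$$[\widetilde P_x,\widetilde P_y]=z\,[\det(x,y)]\,(\widetilde P_{x+y}-\widetilde P_{x-y}).\tag{2.1}$$
*In particular, the ordered monomials $\widetilde P_m$ form a basis.*

The index $0$ occurs in (2.1) only with coefficient zero, so we omit it throughout.

## 2.2 The 1-Periodic Hall Algebra of an Elliptic Curve

Let $X$ be an elliptic curve over $\mathbb F_q$. Put $\nu=\sqrt q$ and $h=|X(\mathbb F_q)|=q+1-\tau$. The zeta function of $X$ is
$$\zeta(t)=\sum_{D\ge0}t^{\deg D}=\frac{(1-\pi_1t)(1-\pi_2t)}{(1-t)(1-qt)},\qquad \pi_1+\pi_2=\tau,\quad \pi_1\pi_2=q.$$
The **parameters of $X$** are the first two elementary symmetric functions of $\pi_1^{-1},\pi_2^{-1},q$:
$$e_1=q+\tau/q,\qquad e_2=\tau+1/q,\qquad\text{so that}\qquad \kappa:=e_1-e_2=(q-1)h/q\neq0.\tag{2.2}$$

These points $(e_1,e_2)$ are Zariski dense in $\mathbb C^2$. Indeed, for prime $q$ every integer $\tau$ with $|\tau|\le2\sqrt q$ occurs [Deu], and the map $(q,\tau)\mapsto(e_1,e_2)$ is dominant.

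The class of a coherent sheaf is $\operatorname{cl}M=(\operatorname{rk}M,\deg M)$, and the Euler form is $\chi(M,N)=\det(\operatorname{cl}M,\operatorname{cl}N)$. We use the following standard facts [BS].

- There is a duality $\operatorname{Ext}^1(M,N)\cong\operatorname{Hom}(N,M)^*$, and indecomposable sheaves are semistable.
- Each $\gamma\in SL_2(\mathbb Z)$ is the action on classes of an exact autoequivalence $\Phi$ of $D^b(X)$. It is a composite of spherical twists and their inverses, so it has bounded cohomological amplitude.

For $f\in\operatorname{Hom}(M,N)$, the natural map $\operatorname{Ext}^1(M,N)\to\operatorname{Ext}^1(\ker f,\operatorname{coker}f)$ is onto, because $\operatorname{Ext}^2$ vanishes. For $\epsilon\in\operatorname{Ext}^1(M,N)$, let $C(f,\epsilon)$ be the middle term of the image of $\epsilon$.

The **1-periodic Hall algebra** $\mathbf H(X)$ has a $\mathbb C$-basis of isomorphism classes $[M]$ of coherent sheaves, with product
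$$\begin{aligned}[M][N]&=\nu^{-\chi(M,N)}\sum_{f}\sum_{[V]}\frac{|\operatorname{Ext}^1(\ker f,\operatorname{coker}f)_V|}{|\operatorname{Ext}^1(\ker f,\operatorname{coker}f)|}\,[V]\\&=\big|\operatorname{Hom}(M,N)\oplus\operatorname{Ext}^1(M,N)\big|^{-1/2}\sum_{f,\epsilon}[C(f,\epsilon)].\end{aligned}\tag{2.3}$$
The subscript $V$ selects the extensions with middle term $V$.

This product is associative for any finitary hereditary abelian category [Zh1, Theorem 5.2]; see also [XC, CLR]. It is written there in terms of derived Hall numbers. The identities of [Zh2, §2] convert it to the first line of (2.3), using Riedtmann's formula
$$\frac{|\operatorname{Ext}^1(M,N)_V|}{|\operatorname{Hom}(M,N)|}=\frac{|\operatorname{Aut}M|\,|\operatorname{Aut}N|}{|\operatorname{Aut}V|}\,\#\{N'\subset V: N'\cong N,\ V/N'\cong M\}.\tag{2.4}$$

We write $[M]\circ[N]$ for the terms of (2.3) with $f=0$. This is the ordinary twisted Hall product: its coefficient of $[V]$ is $\nu^{\chi(M,N)}$ times (2.4).

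## 2.3 An Action of $SL_2(\mathbb Z)$

For $U\in D^b(X)$, put $\overline U=\bigoplus_kH^k(U)$.

**Lemma 2.2.** *For $\Phi$ as above, $[M]\mapsto[\overline{\Phi M}]$ is an algebra automorphism of $\mathbf H(X)$.*

*Proof.* Every object of $D^b(X)$ is the sum of its shifted cohomology sheaves. So the map permutes the basis, and
$$\operatorname{Hom}^\bullet(U,V):=\bigoplus_k\operatorname{Hom}(U,V[k])\cong\operatorname{Hom}(\overline U,\overline V)\oplus\operatorname{Ext}^1(\overline U,\overline V).$$
Since $\Phi$ preserves $\operatorname{Hom}^\bullet$, it suffices to show that it respects the construction $C$.

Let $\varphi=(\varphi_k)\in\operatorname{Hom}^\bullet(U,V)$ correspond to $(f,\epsilon)$. Consider the morphism
$$\varphi^{(r)}:\bigoplus_{|i|\le r}U[i]\to\bigoplus_{|j|\le r}V[j]$$
with components $\varphi_{j-i}[i]$. In all degrees between $-r$ and $r$, except for a bounded number near the ends, its source and target have cohomology $\overline U$ and $\overline V$, and its components are the shifts of $f$ and $\epsilon$.

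In those degrees, the long exact sequence presents each cohomology sheaf of the cone as an extension of $\ker f$ by $\operatorname{coker}f$. By the five lemma, this extension is unchanged if we restrict the source to the relevant shift of $\ker f$ and project the target to the next shift of $\operatorname{coker}f$. Its class is therefore the image of $\pm\epsilon$, and its middle term is $C(\varphi):=C(f,\epsilon)$.

Now take $H^0$ of the isomorphism $\Phi(\operatorname{Cone}\varphi^{(r)})\cong\operatorname{Cone}((\Phi\varphi)^{(r)})$ with $r$ large. Since $\Phi$ has bounded amplitude, we obtain $\overline{\Phi C(\varphi)}\cong C(\Phi\varphi)$. ∎

Call a sheaf **cyclic** if it is a direct sum of indecomposables $M_i$ with $\operatorname{Hom}^\bullet(M_i,M_j)=0$ for $i\ne j$. Then $\chi(M_i,M_j)=0$, so all the summands have the same slope. Define
$$\theta_x=\nu^{-d(x)}\sum_{M\text{ cyclic},\ \operatorname{cl}M=\pm x}[M].$$
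The automorphism of Lemma 2.2 preserves cyclicity, so it sends $\theta_x$ to $\theta_{\gamma x}$. Two special cases are
$$E_k:=\theta_{(1,k)}=\nu^{-1}\sum_{L\in\operatorname{Pic}^k(X)}[L],\qquad \Theta_n:=\theta_{(0,n)}=\nu^{-n}\sum_{D\ge0,\ \deg D=n}[\mathcal O_D]\quad(n>0).$$
In particular, every $\theta_x$ is a finite sum. These elements are modeled on the generators used for $\mathbb P^1$ in [LRW]. We call the subalgebra $\mathbf U(X)$ generated by the $\theta_x$ the **spherical subalgebra**.

# 3. A Deformation of the Skein Algebra of the Torus

## 3.1 A Presentation

Let $\Lambda=\mathbb Z[e_1,e_2]$ be a polynomial ring, and put $\kappa=e_1-e_2$. One may regard $e_1,e_2$ as the elementary symmetric functions of the usual parameters $q_1,q_2,q_3$ of the elliptic Hall algebra, where $q_1q_2q_3=1$. Then $\kappa=\prod_i(q_i-1)$, so $\kappa=0$ is the "$t=q$" locus.

Define $c_j,g_j\in\Lambda$ by
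$$\sum_{j\ge1}c_jt^j=\frac{t(1+t)}{1-e_1t+e_2t^2-t^3},\qquad G(t)=\sum_{j\geq 0}g_jt^j=\frac{1-e_2t+e_1t^2-t^3}{1-e_1t+e_2t^2-t^3}.$$
Thus $g_0=1$ and $g_j=\kappa c_j$ for $j\ge1$.

Given symbols $W_x=W_{-x}$ and a frame $(u,w)$, put
$$A_i=W_{u+iw},\qquad A_{i,j}=\begin{cases}A_iA_j-W_{(j-i)w}&j>i,\\A_iA_j&j\le i,\end{cases}$$
$$Q_{i,j}=A_{i+3,j}-e_1A_{i+2,j+1}+e_2A_{i+1,j+2}-A_{i,j+3}.$$

**Definition 3.1.** The $\Lambda$-algebra $\mathcal B$ has generators $W_x=W_{-x}$ for $0\neq x\in\mathbb Z^2$. Its relations, imposed for every frame $(u,w)$ and all $k,n\ge1$, are
$$[W_{kw},W_{nw}]=0,\tag{R1}$$
$$[W_{nw},A_0]=c_n(A_n-A_{-n})+\kappa\sum_{j=1}^{n-1}c_j\big(A_jW_{(n-j)w}-W_{(n-j)w}A_{-j}\big),\tag{R2}$$
$$[A_0,A_2]=W_{2w}-W_{2u+2w},\tag{R3}$$
$$Q_{0,0}=0,\qquad Q_{0,k}+Q_{k,0}=-\delta_{k,1}.\tag{R4}$$
The group $SL_2(\mathbb Z)$ acts on $\mathcal B$ by $W_x\mapsto W_{\gamma x}$.

**Remark 3.2.** Suppose that $e_1\neq e_2$ are complex numbers, and put $\Theta(t)=1+\kappa\sum_{n\ge1}W_{nw}t^n$. Then (R2) is equivalent to
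$$\sum_{j\ge0}g_jt^j\,\Theta(t)A_{-j}=\sum_{j\ge0}g_jt^j\,A_j\Theta(t).\tag{3.1}$$
Next, define $Q^\circ_{i,j}$ like $Q_{i,j}$, but using $A^\circ_{i,j}=A_{i,j}-\kappa^{-1}\delta_{i,j}$. Then (R4) is equivalent to
$$Q^\circ_{0,k}+Q^\circ_{k,0}=0\qquad(k\ge0).\tag{3.2}$$
Indeed, the correction terms cancel for $k=3$, add up to $\kappa^{-1}(e_1-e_2)=1$ for $k=1$, and are absent otherwise.

Put $\widehat P_x=[d(x)]\widetilde P_x$. We show in Section 3.5 that these elements are defined over every admissible ring. Let $\varepsilon_n=0$ for odd $n$, and let $\varepsilon_{2k}=[k]^2/2$ for $k\ge0$.

**Theorem 3.3.**

1. *The ordered monomials $W_m$ form a basis of $\mathcal B$ over $\mathbb Z[e_1,e_2]$.*
2. *Let $X$ be an elliptic curve over a finite field, and specialize $e_1,e_2$ as in (2.2). Then $W_x\mapsto\theta_x/\kappa$ defines an isomorphism $\mathbb C\otimes_\Lambda\mathcal B\cong\mathbf U(X)$.*
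3. *Let $R$ be admissible, and specialize $e_1=e_2=s^2+1+s^{-2}$. Then $W_x\mapsto-z^{-1}\widehat P_x-\varepsilon_{d(x)}$ defines an isomorphism $R\otimes_\Lambda\mathcal B\cong\mathcal D_R(T^2)$.*

*Both isomorphisms are $SL_2(\mathbb Z)$-equivariant.*

**Corollary 3.4.** *For every admissible $R$, the ordered monomials $\widehat P_m$ form a basis of $\mathcal D_R(T^2)$. The algebra is presented by the generators $\widehat P_x=\widehat P_{-x}$ and the following relations. Generators with parallel indices commute, and if $n=\det(x,y)\neq0$, then*
$$[\widehat P_x,\widehat P_y]=z\,[d(x)][d(y)]\left(\frac{[n]}{[d(x+y)]}\widehat P_{x+y}-\frac{[n]}{[d(x-y)]}\widehat P_{x-y}\right).\tag{3.3}$$

The fractions in (3.3) are Laurent polynomials in $s$, because $d(x\pm y)$ divides $n$. The proofs occupy the rest of this section.

## 3.2 Relations in the Hall Algebra

**Proposition 3.5.** *For every $X$, the elements $\theta_x/\kappa$ satisfy (R1)–(R4).*

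*Proof.* By Lemma 2.2 we may take $u=(1,0)$ and $w=(0,1)$. Set $\Theta_0=1$, set $\Theta_n=0$ for $n<0$, and put $\Theta(t)=\sum\Theta_nt^n$.

*Relation (R1).* The functor $\mathcal Ext^1(-,\mathcal O)$ is an exact duality on torsion sheaves which fixes every isomorphism class. It reverses the product (2.3). Hence the classes of torsion sheaves commute.

*Relation (R2).* Let $\phi(D)$ be the number of units of the ring $H^0(\mathcal O_D)$, with $\phi(0)=1$. For a line bundle $L$ we have
$$[L][\mathcal O_D]=\nu^{-\deg D}\sum_{D'+D''=D}\phi(D')\,[L(-D')\oplus\mathcal O_{D''}],$$
$$[\mathcal O_D][L]=\nu^{-\deg D}\sum_{D'+D''=D}\phi(D')\,[L(D')\oplus\mathcal O_{D''}],$$
where $D',D''$ are effective. To see this, note that $\operatorname{Hom}(L,\mathcal O_D)$ and $\operatorname{Ext}^1(\mathcal O_D,L)$ are free of rank one over $H^0(\mathcal O_D)$, while $\operatorname{Ext}^1(L,\mathcal O_D)$ and $\operatorname{Hom}(\mathcal O_D,L)$ vanish. In each of the two free modules, exactly $\phi(D')$ elements generate a submodule isomorphic to $H^0(\mathcal O_{D'})$. Such a map has kernel $L(-D')$ and cokernel $\mathcal O_{D''}$. Such an extension has middle term $L(D')\oplus\mathcal O_{D''}$.

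The Euler product gives
$$\sum_D\phi(D)(t/q)^{\deg D}=\zeta(t)/\zeta(t/q)=G(t).$$
Put $Y_k=\nu^{-1}\sum_{L\in\operatorname{Pic}^k}\sum_{D\ge0}(t/q)^{\deg D}[L\oplus\mathcal O_D]$. Summing the two product formulas gives
$$E_k\Theta(t)=\sum_jg_jt^jY_{k-j},\qquad\Theta(t)E_k=\sum_jg_jt^jY_{k+j}.$$
So both sides of (3.1) equal $\kappa^{-1}\sum_{j,l}g_jg_lt^{j+l}Y_{j-l}$.

*Relation (R3).* A nonzero map of line bundles $L\to L'$ is injective, with cokernel $\mathcal O_D$, where $L'\cong L(D)$. Each pair $(L,D)$ arises from $q-1$ maps. Since $\nu^{-2}(q-1)h=\kappa$, we obtain
$$E_iE_j=E_i\circ E_j+\kappa\Theta_{j-i}.\tag{3.4}$$
In particular, $E_0E_2=q^{-2}S+\kappa\theta_{(0,2)}$, where $S$ is the sum of all $[L\oplus L']$ with $\deg L=0$ and $\deg L'=2$.

The element of $SL_2(\mathbb Z)$ with $(1,0)\mapsto(1,2)$ and $(0,1)\mapsto(-1,-1)$ interchanges the line bundles of degrees $0$ and $2$. It therefore fixes $S$, and it gives $E_2E_0=q^{-2}S+\kappa\theta_{(2,2)}$. Subtracting proves (R3).

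*Relation (R4).* By (3.4), $A^\circ_{i,j}$ becomes $\kappa^{-2}E_i\circ E_j$. So (3.2) is a form of the functional equation for Eisenstein series [Kap]. We check it directly.

Fix a rank two bundle $V$ of degree $n=k+3$. Put
$$p_j=q^j\,\#\{\text{line subbundles of }V\text{ of degree }j\},\qquad \mu_j=q^j\sum_{L\in\operatorname{Pic}^j}|\operatorname{Hom}(L,V)|.$$
By (2.4), the coefficient of $[V]$ in $E_{n-j}\circ E_j$ is $p_j$ times a constant independent of $j$. Riemann–Roch and duality give
$$|\operatorname{Hom}(L,V)|=q^{n-2j}\,|\operatorname{Hom}(L^{-1}\otimes\det V,V)|,$$
and hence $\mu_j=\mu_{n-j}$.

Let $T$ be the shift operator $(Tp)_j=p_{j+1}$. Every rank one subsheaf of $V$ is uniquely of the form $L'(-D)$, with $L'$ a subbundle and $D\ge 0$. Therefore
$$\mu_j=hq^j+(q-1)\big(\zeta(T/q)p\big)_j,$$
which makes sense because $p_j=0$ for large $j$. Apply $(1-T/q)(1-T)(1-qT)$, and put $\lambda=q+1+q^{-1}$. The result is
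$$\mu_j-\lambda\mu_{j+1}+\lambda\mu_{j+2}-\mu_{j+3}=(q-1)(p_j-e_1p_{j+1}+e_2p_{j+2}-p_{j+3}).$$
The left side changes sign under $j\mapsto k-j$. Adding the cases $j=0$ and $j=k$ shows that $[V]$ has coefficient zero in (3.2). ∎

## 3.3 Independence of Ordered Monomials

To a monomial $m=(x_1,\dots,x_l)$ attach the **zonotope**
$$Z(m)=[-x_1,x_1]+\dots+[-x_l,x_l]\subset\mathbb R^2.$$
For a sheaf $M$, define $Z(M)$ in the same way from the classes of its indecomposable summands. We use three elementary facts:

- Adding a fixed zonotope preserves strict inclusions.
- A vertex of a Minkowski sum is a sum of points of the summands in only one way.
- A bounded set contains only finitely many of these zonotopes.

**Lemma 3.6.**

1. *If $[V]$ occurs in $[M][N]$, then $Z(V)\subseteq Z(M)+Z(N)$. Hence every $[V]$ occurring in $\theta_m$ has $Z(V)\subseteq Z(m)$.*
2. *Let $\xi=\sum\lambda_m\theta_m$ be a nontrivial linear combination of distinct ordered monomials. Let $Z$ be maximal among the $Z(m)$ with $\lambda_m\ne0$. Then some $[V]$ with $Z(V)=Z$ occurs in $\xi$.*

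*Proof.* (1) The maximum of the rank functional on $Z(M)$ is $\operatorname{rk}M$, and $\operatorname{rk}C(f,\epsilon)\le\operatorname{rk}M+\operatorname{rk}N$. By Lemma 2.2, the same inequality of maxima holds for every primitive integral functional. By homogeneity and continuity it holds for every linear functional, which gives the inclusion.

(2) Let $\operatorname{lt}(m)$ be the part of $\theta_m$ supported on sheaves with zonotope exactly $Z(m)$. By (1), it suffices to show that the $\operatorname{lt}(m)$ with $m$ ordered and $Z(m)=Z$ are linearly independent.

Suppose first that $Z$ is a segment. By Lemma 2.2 we may assume it is vertical. For torsion sheaves, the terms of (2.3) with $f\neq0$ have smaller degree. So $\operatorname{lt}(m)$ is a $\circ$-product of the $\Theta_n$.

Discarding all sheaves not supported at the origin is a homomorphism for $\circ$, with values in the classical Hall algebra. That algebra is isomorphic to the ring of symmetric functions. The cyclic module of length $n$ corresponds to a nonzero multiple of the coefficient of $t^n$ in $\exp\sum_r(1-q^{-r})\mathsf p_rt^r/r$, where the $\mathsf p_r$ are the power sums [Mac, III.2–3]. These coefficients are algebraically independent, which settles this case.

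In general, apply $(r,k)\mapsto(lr+k,-r)$ with $l$ large. All the vectors involved then have positive rank, and the monomials remain ordered.

Let $N$ be a semistable bundle, and let $M$ be a bundle whose indecomposable summands have smaller slopes than $N$. Then $\operatorname{Ext}^1(M,N)=0$, and any $f\neq0$ lowers the rank of $C(f,\epsilon)$. So
$$[M][N]=\nu^{-\chi(M,N)}[M\oplus N]+(\text{terms with strictly smaller zonotope}).$$
Let $m_1,\dots,m_r$ be the parts of $m$ of constant slope. It follows that $\operatorname{lt}(m)$ is a nonzero multiple of $\operatorname{lt}(m_1)\otimes\dots\otimes\operatorname{lt}(m_r)$, where a tensor product of classes means the class of the direct sum. Since $Z$ determines each $Z(m_i)$, the claim follows from the case of a segment. ∎

## 3.4 Straightening

Call a pair $(x,y)$ **good** if $[W_x,W_y]\in\mathcal B$ is a $\Lambda$-linear combination of monomials $W_m$ with $Z(m)\subsetneq Z(x,y)$. This property is unaffected by changing signs, by interchanging $x$ and $y$, and by $SL_2(\mathbb Z)$. Parallel pairs are good by (R1).

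We will show that every pair is good. The plan of inducting on the determinant by means of the Jacobi identity comes from [BS], and it is also the plan of [MS, MPS]. The zonotopes allow us to carry it out without dividing by any element of $\Lambda$.

**Lemma 3.7.** *Let $(u,w)$ be a frame and let $n\ge1$. Then $(u,nw)$ and $(u,u+nw)$ are good. Moreover,*
$$[W_u,W_{u+nw}]=W_{nw}+\rho,$$
*where $\rho$ is a combination of monomials whose zonotopes lie in $Z(u,u+nw)$ and do not contain $nw$.*

*Proof.* For $j\ge1$ we have $Z(u\pm jw)\subsetneq Z(u,jw)$. So (R2) shows that $(u,nw)$ is good.

The parallelogram $Z(u,u+nw)$ has vertices $\pm(2u+nw)$ and $\pm nw$. For $n=1,2$ we have $\rho=-W_{2u+nw}$, by (R2) for the frame $(u,u+w)$ and by (R3), respectively.

For $n\ge3$, use the relation (R4) with $k=n-3$, which for $n=3$ means $Q_{0,0}=0$. It contains the terms $A_{n,0}-A_{0,n}=W_{nw}-[A_0,A_n]$. Its other terms are multiples of $1$, of $W_{iw}$, and of $A_iA_{n-i}$, with $0<i<n$. The zonotope of $A_iA_{n-i}$ is the convex hull of $\pm(2u+nw)$ and $\pm(n-2i)w$. So all these terms are of the required kind. ∎

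**Lemma 3.8.** *Let $\mathcal Z$ be a set of zonotopes which is closed under passing to smaller ones. Suppose that every pair $(x,y)$ with $Z(x,y)\in\mathcal Z$ is good. Then every $W_m$ with $Z(m)\in\mathcal Z$ is a combination of ordered monomials with zonotopes in $\mathcal Z$.*

*Proof.* Interchanging two adjacent factors changes $W_m$ by monomials with strictly smaller zonotope. Now induct on $Z(m)$. ∎

The induction takes place inside a hexagon, which we describe next. Let $a,b$ be primitive vectors, and let $y$ be a vector such that
$$d:=\det(a,b),\qquad\alpha:=\det(a,y),\qquad\beta:=\det(b,y)$$
are positive. Put $n=\alpha+\beta$. Then $H=Z(a,b,y)$ is a hexagon. Its vertices, in cyclic order, are $V_1,V_2,V_3,-V_1,-V_2,-V_3$, where
$$V_1=a+b+y,\qquad V_2=-a+b+y,\qquad V_3=-a-b+y.$$
Let $\mathcal Z_H$ be the set of zonotopes which lie in $H$ and do not contain both $V_1$ and $V_3$.

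**Lemma 3.9.** *Assume $d\le\min(\alpha,\beta,d(y))$, and let $Z(x',y')\in\mathcal Z_H$. Then $|\det(x',y')|\le n$. If equality holds, then $\min(\alpha,\beta)=d$ and one of $x',y'$ is primitive.*

*Proof.* The points $U=y'+x'$ and $U'=y'-x'$ lie in $H$. They are congruent modulo $2\mathbb Z^2$, and $\det(U,U')=2\det(x',y')$. The determinants
$$\det(V_1,V_3)=2n,\qquad\det(V_1,V_2)=2(d+\alpha),\qquad\det(V_2,V_3)=2(d+\beta)$$
are all at most $2n$. The inequality follows by bilinearity.

Suppose equality holds. Write $U$ and $U'$ as convex combinations of vertices with positive weights. Then $\det(V,V')=\det(U,U')$ for every vertex $V$ used for $U$ and every vertex $V'$ used for $U'$. If $U$ uses two different vertices, these equations determine $V'$. So at least one of the two points is a vertex, and by symmetry we may take it to be $U'$.

The point $U$ maximizes $\pm\det(-,U')$ on $H$. It is therefore a vertex, or it is interior to an edge parallel to $U'$. All the vertices are congruent to $U$ modulo $2\mathbb Z^2$. Since $a$ and $b$ are primitive, $U$ cannot be interior to an edge with edge vector $2a$ or $2b$.

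*Case 1: $U$ is a vertex.* By the definition of $\mathcal Z_H$, one of $U,U'$ is $\pm V_2$. If the other is $\pm V_1$, then $\beta=d$, and one of $x',y'$ is $\pm a$. If the other is $\pm V_3$, then $\alpha=d$, and one of $x',y'$ is $\pm b$.

*Case 2: $\pm U=-a-b+ty$ with $|t|<1$.* Then $U'$ is parallel to $y$. This forces $U'=\pm V_2$ and $\alpha=\beta$. Also $2n=\det(V_2,V_3)$, so $\alpha=d$. Since $d(y)$ divides $\alpha$ and $d(y)\ge d$, we get $\det(a,y/d(y))=1$. Up to sign, one of $x',y'$ equals $-a+\frac{1+t}2y$. Its determinant with $y/d(y)$ is $-1$, so it is primitive. ∎

**Proposition 3.10.** *Every pair $(x,y)$ is good.*

*Proof.* We induct on $n=|\det(x,y)|>0$. For each $n$, we treat first the pairs which contain a primitive vector. By symmetry we may assume
$$d:=d(x)\le d(y),\qquad x=(d,0),\qquad y=(r,p),\qquad p>0,$$
so that $n=dp$.

*Step 1: splitting $x$.* For $k\in\mathbb Z$, put $a=(k,-1)$ and $b=(d-k,1)$. These vectors are primitive, with $a+b=x$ and $\det(a,b)=d$. In the notation above, $\alpha=kp+r$ and $\beta=n-\alpha$.

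Suppose $d=1$. If $r\equiv0$ or $\pm1\pmod p$, then up to signs and order the pair is one of those in Lemma 3.7, and we are done. Otherwise we choose $k$ with $2\le\alpha\le p-2$. Then $\min(\alpha,\beta)>d$.

Suppose $d\ge2$, so that $p\ge d(y)\ge2$. We choose $k$ with $d\le\alpha\le n-d$. If $p\ge3$, this is possible because the interval contains $d(p-2)+1\ge p$ integers. If $p=2$, then $d=2$ and $r$ is even, so we may take $\alpha=2$.

In both cases, the induction hypothesis shows that $(a,y)$ and $(b,y)$ are good. By Lemma 3.9, it also shows that every pair with zonotope in $\mathcal Z_H$ is good.

*Step 2: the Jacobi identity.* Lemma 3.7 for the frame $(-b,(1,0))$ gives $[W_b,W_a]=W_x+\rho$. Therefore
$$[W_x,W_y]=[[W_b,W_y],W_a]+[W_b,[W_a,W_y]]-[\rho,W_y].$$
Expand the two inner commutators using goodness. Every resulting monomial has its zonotope inside $H$. We claim that these zonotopes belong to $\mathcal Z_H$.

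A monomial from the first term has zonotope $Z(a)+Z(m)$ with $Z(m)\subsetneq Z(b,y)$. Suppose this contained $V_1$ and $V_3$. By the unique decomposition of vertices of $H$, the zonotope $Z(m)$ would contain $b+y$ and $-b+y$. It would then contain all of $Z(b,y)$, which is impossible. The same argument applies to the second term. A monomial from the third term cannot contain $V_1$ in its zonotope, because the monomials of $\rho$ do not contain $a+b$ in theirs.

Lemma 3.8 now gives
$$[W_x,W_y]=\sum_m\lambda_mW_m,\qquad\lambda_m\in\Lambda,\tag{3.5}$$
where each $m$ is ordered and $Z(m)\in\mathcal Z_H$. Since $Z(x,y)$ contains $V_1$ and $V_3$, no $Z(m)$ equals $Z(x,y)$.

*Step 3: shrinking the support.* Map (3.5) to $\mathbf H(X)$ using Proposition 3.5. By Lemma 3.6(1), the left side involves only sheaves with zonotope in $Z(x,y)$. By Lemma 3.6(2), the coefficient $\lambda_m$ vanishes at the parameters of $X$ whenever $Z(m)\not\subseteq Z(x,y)$. This holds for every $X$, so such a $\lambda_m$ is zero by Zariski density. Hence $(x,y)$ is good. ∎

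*Proof of Theorem 3.3(1) and (2).* By Proposition 3.10 and Lemma 3.8, the ordered monomials span $\mathcal B$. By Lemma 3.6(2), their images in each $\mathbf U(X)$ are linearly independent. This proves (2). The coefficients of any $\Lambda$-linear relation among them vanish at the parameters of every $X$, and are therefore zero. This proves (1). ∎

## 3.5 The Relationship With $\mathcal D(T^2)$

By base change, it suffices to prove Theorem 3.3(3) over $R_0=\mathbb Q[s^{\pm1},v^{\pm1},z^{-1}]$. Write $\mathcal D=\mathcal D_{R_0}(T^2)$ and $\mathcal D'=\mathcal D_{\mathbb Q(s,v)}(T^2)$.

Let $F_c\subset\mathcal D$ be the span of the diagrams with at most $c$ crossings, and put $F_{-1}=0$. Modulo $F_{c-1}$, a diagram with $c$ crossings depends only on its underlying system of curves. Let $K_x$ be the closure of the braid $\sigma_1\cdots\sigma_{d(x)-1}$, placed along the simple closed curve of class $x/d(x)$.

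We use a theorem of de Graaf and Schrijver [GS]. It says that any finite system of closed curves on a surface can be made minimally crossing by isotopies, triangle moves, and deletions of monogons and bigons. In a minimally crossing system, each curve has the least number of self-crossings in its homotopy class.

**Lemma 3.11.**

1. *Consider a knot diagram of class $\pm x\neq0$ with $c$ crossings. Then $c\ge d(x)-1$. If equality holds, the diagram is congruent to $K_x$ modulo $F_{c-1}$. Otherwise it lies in $F_{c-1}$.*
2. *The module $F_c$ is contained in the span of the ordered monomials in the $K_x$ with $d(x)\le c+1$.*

*Proof.* After crossing changes, each move of [GS] is a Reidemeister move, up to a factor $v^{\pm1}$. So a diagram with $c$ crossings whose curves are not minimally crossing lies in $F_{c-1}$.

(1) Put $n=d(x)$. If $c>n-1$, the diagram is not minimally crossing, as comparison with $K_x$ shows.

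Suppose $c\le n-1$. Orient the knot and smooth every crossing compatibly with the orientation. This produces at most $c+1$ disjoint circles of total class $\pm x$. Disjoint essential circles on a torus are parallel and primitive. So there are exactly $n$ circles, all essential and coherently oriented, and $c=n-1$.

The crossings therefore join the circles into a tree. Thus one of the $n$ complementary annuli contains no crossing, and each of the others contains exactly one. The curve is then isotopic to the one underlying $K_x$.

(2) We induct on $c$, and may assume that the diagram is minimally crossing. Change crossings so that the components lie in separate layers, in the prescribed order, and so that each essential component is some $K_x$. The inessential components have no self-crossings, and they contribute a power of $\delta$. ∎

**Lemma 3.12.** *The ordered monomials $K_m$ form a basis of $\mathcal D$. In particular, $\mathcal D$ embeds in $\mathcal D'$.*

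*Proof.* They span by Lemma 3.11, so we must show that they are independent in $\mathcal D'$. Fix a primitive vector $w$. For a partition $\lambda$, put $K_\lambda=\prod K_{\lambda_iw}$ and $\widetilde P_\lambda=\prod\widetilde P_{\lambda_iw}$.

The closure along $w$ of any element of $BMW_n$ lies in the span of the $K_\lambda$ with $|\lambda|\le n$. This follows by induction from two observations. First, an element of the ideal generated by the cap-cups has the same closure as some element of $BMW_{n-2}$. Second, the quotient by that ideal is the Hecke algebra, which is spanned modulo commutators by juxtapositions of braids $\sigma_1\cdots\sigma_{k-1}$ [GP].

Each $\widetilde P_\lambda$ is the closure of an element of $BMW_{|\lambda|}$, and these elements are independent by Theorem 2.1. Counting dimensions, we see that $\{\widetilde P_\lambda\}_{|\lambda|\le n}$ and $\{K_\lambda\}_{|\lambda|\le n}$ are bases of the same space. Making this change of basis in every slope turns the basis $\{\widetilde P_m\}$ of $\mathcal D'$ into $\{K_m\}$. ∎

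**Lemma 3.13.** *Each $\widehat P_x$ lies in $\mathcal D$, and $\widehat P_x\equiv\pm d(x)K_x$ modulo $F_{d(x)-2}$. The $\widehat P_x$ generate $\mathcal D$.*

*Proof.* If $d(x)=1$, then $\widehat P_x=K_x$. If $d(x)=2$, the claim follows from the formula [MPS, §2.5]
$$[2]\widetilde P_2=(\text{closure of }\sigma+\sigma^{-1})-(v+v^{-1}+s+s^{-1}).$$

For $n=d(x)\ge3$, we may assume $x=(0,n)$. Draw $K_{(1,0)}$ and $K_{(1,n)}$ as straight lines, and switch their $n$ crossings one at a time. The crossings are translates of one another, so
$$[K_{(1,0)},K_{(1,n)}]=\pm z\sum_{i=1}^n(J_i-J_i').$$
Here $J_i$ and $J_i'$ are knot diagrams with $n-1$ crossings, of classes $(0,n)$ and $(2,n)$ respectively. By Lemma 3.11(1), the right side is congruent to $\pm nzK_{(0,n)}$ modulo $F_{n-2}$.

By (2.1), the same commutator equals
$$z\,\frac{[n]}{[\gcd(2,n)]}\,\widehat P_{(2,n)}-z\widehat P_{(0,n)}.$$
The first term lies in $F_1\subseteq F_{n-2}$, by the cases already treated. This proves the first assertion.

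Since $d(x)$ is invertible in $R_0$, Lemma 3.11(2) and induction on $d(x)$ show that every $K_x$ is a polynomial in the $\widehat P_y$. ∎

*Proof of Theorem 3.3(3) and Corollary 3.4.* Put $e=s^2+1+s^{-2}$. We first check the relations for $W_x=-z^{-1}\widehat P_x-\varepsilon_{d(x)}$. By Lemma 3.12, this can be done in $\mathcal D'$.

At $e_1=e_2=e$ we have $\kappa=0$ and $c_n=[n]^2$. So (R1), (R2) and (R3) are instances of (2.1).

For (R4), fix $k\ge0$ and extend $\varepsilon$ to an odd function on $\mathbb Z$. If $i+j=k+3$, then (2.1) gives
$$A_{i,j}-A_{j,i}=y_{j-i},\qquad\text{where}\quad y_l:=z^{-1}[l]\,\widetilde P_{2u+(k+3)w}+\varepsilon_l.$$
Hence
$$Q_{0,k}+Q_{k,0}=y_{k-3}-e\,y_{k-1}+e\,y_{k+1}-y_{k+3}.$$
This expression vanishes on each of the sequences $1$, $s^l$ and $s^{-l}$. For even $l\ge0$ we have $\varepsilon_l=(s^l-2+s^{-l})/(2z^2)$. So the expression is zero unless $k=1$, in which case it equals
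$$-\varepsilon_2+e\,\varepsilon_2-\varepsilon_4=\tfrac12\big(-1+e-(e+1)\big)=-1.$$
This is (R4).

We thus have a homomorphism $R_0\otimes_\Lambda\mathcal B\to\mathcal D$, and it is surjective by Lemma 3.13. The images of the ordered monomials $W_m$ are related to the $\widehat P_m$ by a triangular matrix with units on the diagonal. They are therefore independent, by Theorem 2.1. So the map is an isomorphism, and the ordered $\widehat P_m$ form a basis.

Finally, (3.3) is a rescaling of (2.1). It holds in $\mathcal D\subset\mathcal D'$, and hence over every admissible ring. The relations of Corollary 3.4 reduce any monomial to a combination of ordered ones, so they are a complete set of relations. ∎

# 4. Further Consequences

## 4.1 Roots of Unity

**Corollary 4.1.** *Let $R$ be an admissible field in which $s^2$ has finite order $\ell\ge2$. The elements $\widehat P_x$ with $\ell\mid d(x)$, for $x$ up to sign, are central and algebraically independent in $\mathcal D_R(T^2)$.*

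*Proof.* For such $x$, the factor $[d(x)]$ in (3.3) vanishes. Independence follows from the basis in Corollary 3.4. ∎

The rescaling from $\widetilde P_x$ to $\widehat P_x$ matters here. For $\ell\ge3$, a formal specialization of (2.1) would make the simple closed curves of classes $(1,0)$ and $(1,\ell)$ commute. By (3.3), their commutator is actually $-z\widehat P_{(0,\ell)}$, which is a nonzero central element.

## 4.2 A Two-Dimensional Representation

**Proposition 4.2.** *If $e_1\ne e_2$ are complex numbers, then $\mathbb C\otimes_\Lambda\mathcal B$ has an irreducible representation of dimension two. Consequently it is not isomorphic to $\mathcal D_{\mathbb C}(T^2)$ for any $v$ and any $s$ which is not a root of unity.*

*Proof.* There is a function $\eta$, from primitive vectors up to sign to the quaternions $\{\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, such that $\eta(w)\eta(u)=\eta(u+w)$ for every frame $(u,w)$. Indeed, this is one cyclically symmetric condition for each Farey triangle, and the dual graph of the Farey triangulation is a tree.

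Define power series
$$\Xi(t)=\sum_n\Xi_nt^n=\frac{1+t^2}{1-t^2}\,(1-e_2t+e_1t^2-t^3)(1+e_1t+e_2t^2+t^3),$$
$$\Psi(t)=\sum_n\Psi_nt^n=\frac{\Xi(t)}{1+e_2t^2+e_1t^4+t^6}=1+\kappa t+\cdots.$$
For primitive $w$ and $n\ge1$, send $W_{nw}$ to $\kappa^{-1}\Psi_n\,\eta(w)^n$ in $\mathbb H\otimes_{\mathbb R}\mathbb C\cong M_2(\mathbb C)$.

Fix a frame and put $\xi=\eta(w)$. Then $A_j=\xi^jA_0$, $A_0\xi=-\xi A_0$, and $A_iA_j=-\xi^{i-j}$. Relation (R1) is clear, and both sides of (R3) vanish. Equation (3.1) reads $\Psi(\xi t)G(-\xi t)=G(\xi t)\Psi(-\xi t)$, which holds because $\Psi/G$ is even.

Put $\mu=2+e_1+e_2$. Substituting in the definition of $Q^\circ$ gives
$$Q^\circ_{0,k}+Q^\circ_{k,0}=\xi^{k+1}\Big(\mu\big(1+(-1)^k\big)-\kappa^{-1}\big(\Xi_{3+k}+(-1)^k\,\Xi_{3-k}\big)\Big),$$
where $\Xi_n=0$ for $n<0$. The even part of $\Xi$ is
$$(1+t^2)\big(1+(1+e_1+e_2-e_1e_2)t^2+t^4\big),$$
which is palindromic of degree six. The odd part is
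$$\kappa(t-t^5)+\kappa\mu\,(t^3+2t^5+2t^7+\cdots).$$
So (3.2) holds, and we obtain a surjection onto $M_2(\mathbb C)$.

Now suppose that $s$ is not a root of unity. By Corollary 3.4, $\mathcal D_{\mathbb C}(T^2)$ is the enveloping algebra of the Lie algebra $\mathfrak g$ given by (2.1). By [FG], $\mathfrak g\oplus\mathbb C$ is the Lie algebra underlying the algebra $\mathcal A$ of $\mathbb Z/2$-invariants in the quantum torus. The quantum torus is simple and the involution is outer, so $\mathcal A$ is simple [Mon]. Its center is $\mathbb C$.

By Herstein's theorem [Her], a Lie ideal of a simple ring of characteristic zero either is central or contains all commutators. The kernel of a finite-dimensional representation of $\mathfrak g$ is an infinite-dimensional Lie ideal of $\mathcal A$, so it contains $[\mathfrak g,\mathfrak g]$. Hence every finite-dimensional irreducible representation of $\mathcal D_{\mathbb C}(T^2)$ has dimension one. ∎

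# References

[BS] I. Burban, O. Schiffmann, *On the Hall algebra of an elliptic curve, I*, Duke Math. J. 161 (2012).

[CLR] J. Chen, Y. Lin, S. Ruan, *New realization of ıquantum groups via Δ-Hall algebras*, arXiv:2209.00205.

[Deu] M. Deuring, *Die Typen der Multiplikatorenringe elliptischer Funktionenkörper*, Abh. Math. Sem. Univ. Hamburg 14 (1941).

[FG] C. Frohman, R. Gelca, *Skein modules and the noncommutative torus*, Trans. Amer. Math. Soc. 352 (2000).

[GP] M. Geck, G. Pfeiffer, *On the irreducible characters of Hecke algebras*, Adv. Math. 102 (1993).

[GS] M. de Graaf, A. Schrijver, *Making curves minimally crossing by Reidemeister moves*, J. Combin. Theory Ser. B 70 (1997).

[Hai] F. Haiden, *Legendrian skein algebras and Hall algebras*, arXiv:1908.10358.

[Her] I. N. Herstein, *Topics in Ring Theory*, University of Chicago Press, 1969, Chapter 1.

[Kap] M. Kapranov, *Eisenstein series and quantum affine algebras*, J. Math. Sci. 84 (1997).

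[LR] M. Lu, S. Ruan, *ıHall algebras of weighted projective lines and quantum symmetric pairs*, arXiv:2110.02575.

[LRW] M. Lu, S. Ruan, W. Wang, *ıHall algebra of the projective line and q-Onsager algebra*, arXiv:2010.00646.

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Mon] S. Montgomery, *Fixed Rings of Finite Automorphism Groups of Associative Rings*, Lecture Notes in Math. 818, Springer, 1980, Chapter 2.

[MPS] H. Morton, A. Pokorny, P. Samuelson, *The Kauffman skein algebra of the torus*, arXiv:1909.11208.

[MS] H. Morton, P. Samuelson, *The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra*, Duke Math. J. 166 (2017).

[Pok] A. Pokorny, *Dubrovnik Skein Theory and Power Sum Elements*, Ph.D. thesis, UC Riverside, 2021, arXiv:2106.12058.

[XC] F. Xu, X. Chen, *Hall algebras of odd periodic triangulated categories*, Algebr. Represent. Theory 16 (2013).

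[Zh1] H. Zhang, *Hall algebras associated to root categories*, arXiv:2210.12351.

[Zh2] H. Zhang, *Periodic derived Hall algebras of hereditary abelian categories*, arXiv:2303.02912.
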